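\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\OSC}{\mathrm{OSC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Riesz transform commutators for log-concave measures]{Schatten--Lorentz characterization of Riesz transform commutators for log-concave measures, uniformly in the Bessel parameter}
\author{Claude}
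\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Lacey, Li and Xiong showed that the Schatten--Lorentz norm of the Bessel--Riesz commutator $[b,R_{\lambda,j}]$ is equivalent to an oscillation norm of $b$, with constants depending on $\lambda$. We prove such an equivalence for the Riesz transform of every log-concave weight on $\R^d$, doubling or not, with constants independent of the weight. It holds for all partial sums of the $p$-th powers of the singular values, $1<p<\infty$, so it also characterizes boundedness and compactness. In the Bessel setting it holds for each component $R_{\lambda,j}$, uniformly in $\lambda>0$. As a consequence we find the optimal dependence on $\lambda$ in the comparison with the classical oscillation norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The size of the commutator $[b,T]=bT-Tb$ of a singular integral reflects the oscillation of the symbol $b$. For the Euclidean Hilbert and Riesz transforms, BMO describes boundedness \cite{CRW}, vanishing mean oscillation describes compactness \cite{U}, and Besov spaces describe the Schatten classes \cite{JW,P}. Rochberg and Semmes \cite{RS} treated the finer Schatten--Lorentz scale by means of the sequence of mean oscillations of $b$ over cubes.

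We recall the definitions. For an operator $T$ between Hilbert spaces and a family $x=\{x_i\}$ in $[0,\infty]$, put
\[
s_k(T)=\inf\{\|T-F\|:\operatorname{rank}F<k\},\qquad x_k^*=\inf\{\sigma\ge0:\#\{i:x_i>\sigma\}<k\},
\]
with $s_k(T)=\infty$ if $T$ is unbounded. Then $\|T\|_{S^{p,q}}=\|\{s_k(T)\}\|_{\ell^{p,q}}$, and $p=q=\infty$ stands for the operator norm. We also use the Ky Fan norms
\[
\|T\|_{(p,N)}=\Big(\sum_{k=1}^Ns_k(T)^p\Big)^{1/p},\qquad \|x\|_{(p,N)}=\Big(\sum_{k=1}^N(x_k^*)^p\Big)^{1/p}.
\]

Let $n\ge0$, $\lambda>0$ and $dm_\lambda=x_{n+1}^{2\lambda}dx$ on $\R^{n+1}_+=\R^n\times(0,\infty)$. The Bessel operator and its Riesz transforms on $L^2(m_\lambda)$ are
\[
\Delta_\lambda=-\sum_{j=1}^{n+1}\partial_j^2-\frac{2\lambda}{x_{n+1}}\partial_{n+1},\qquad R_{\lambda,j}=\partial_j\Delta_\lambda^{-1/2}.
\]
The main theorem of Fan, Lacey, Li and Xiong \cite[Theorem 1.2]{FLLX} states that
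\begin{equation}\label{source}
\|[b,R_{\lambda,j}]\|_{S^{p,q}}\approx_{n,\lambda,p,q}\|b\|_{\OSC_{p,q}(m_\lambda)},\qquad 1<p<\infty,\quad 1\le q\le\infty.
\end{equation}
The right side is the $\ell^{p,q}$ norm of the $m_\lambda$-mean oscillations of $b$ over adjacent dyadic systems.

Hyt\"onen \cite{H1} extended \eqref{source} to non-degenerate singular integrals on doubling spaces. Fan, Li, Sukochev and Zanin \cite{FLSZ} identified the endpoint $(p,q)=(n+1,\infty)$ with a Sobolev norm and found the spectral asymptotics; see \cite{H3} for general kernels. Hyt\"onen \cite{H2} also showed that, for each fixed $\lambda$, Lebesgue measure may replace $m_\lambda$ on the right of \eqref{source}. All these results concern doubling measures, and their constants depend on the measure. Outside the doubling setting, Bui and Ly \cite{BL} recently characterized the bounded Riesz transform commutators of the Laplacian with drift by a local BMO space.

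\subsection{Our aim}
The number $2\lambda+1$ plays the role of a dimension, and the $L^p$ bounds for $R_{\lambda,j}$ do not depend on it \cite{BDFS,CTT}. The doubling constant of $m_\lambda$, on the other hand, grows exponentially in $\lambda$. We seek a form of \eqref{source} whose constants are independent of $\lambda$. Ordinary mean oscillations do not provide one (Section \ref{app}). After a change of normalization such a form does exist, and the property of $x_{n+1}^{2\lambda}$ responsible for it is log-concavity.

\subsection{Statement of main results}
Let $\Omega\subset\R^d$ be non-empty, open and convex, and let $w:\Omega\to(0,\infty)$ be such that $\log w$ is concave. Put $w=0$ off $\Omega$ and $d\mu=w\,dx$. We call $\mu$ a \emph{log-concave measure}. It may be finite or infinite, and no smoothness is assumed.

Let $\nabla$ be the closure in $L^2(\mu)$ of the gradient on compactly supported Lipschitz functions on $\R^d$, and set
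\[
L=\nabla^*\nabla,\qquad R=\nabla L^{-1/2}:L^2(\mu)\to L^2(\mu;\mathbb C^d),\qquad R=0\ \text{ on }\ker L.
\]
Examples are the Bessel operator, the Ornstein--Uhlenbeck operator, the Laplacian with constant drift, and the Neumann Laplacian of any convex domain. For $b\in L^1_{\rm loc}(\Omega)$, the commutator $[b,R]$ is defined by the form $\av{Rf,\bar bg}-\av{R(bf),g}$, where $f,bf,g,bg\in L^2(\mu)$.

\begin{definition}\label{defMO}
Put $\rho=\infty$ if $\mu$ is infinite. Otherwise let $\rho$ be the largest power of two not exceeding $\inf_z(\fint_\Omega|x-z|^2d\mu(x))^{1/2}$. Let $\D_\mu$ be the set of standard dyadic cubes of side $\ell(Q)\le\rho$. With the convention $0/0=0$, define
\[
MO^\mu_Q(b)=\frac1{\mu(5Q)}\inf_{c\in\mathbb C}\int_{3Q}|b-c|\,d\mu,\qquad MO^\mu(b)=\{MO_Q^\mu(b)\}_{Q\in\D_\mu}.
\]
\end{definition}

\begin{theorem}\label{main}
Let $d\ge1$ and $1<p<\infty$. For every log-concave measure $\mu$ on $\R^d$, every $b\in L^1_{\rm loc}(\Omega)$ and every $N\ge1$,
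\begin{equation}\label{kyfan}
\|[b,R]\|_{(p,N)}\approx_{d,p}\|MO^\mu(b)\|_{(p,N)}.
\end{equation}
Consequently, for $1<p<\infty$ and $0<q\le\infty$, and also for $p=q=\infty$,
\begin{equation}\label{lorentz}
\|[b,R]\|_{S^{p,q}}\approx_{d,p,q}\|MO^\mu(b)\|_{\ell^{p,q}}.
\end{equation}
Moreover, $[b,R]$ is compact if and only if $MO^\mu(b)\in c_0$.
\end{theorem}

In the Bessel setting one component of $R$ is enough, and the dependence on $\lambda$ can be moved entirely into the choice of cubes.

\begin{definition}
For $\lambda\ge0$, let $\W_\lambda$ be the set of dyadic cubes $Q\subset\R^{n+1}_+$ with $\dist(Q,\partial\R^{n+1}_+)\ge(3+\lambda)\ell(Q)$. Put
\[
o(Q)=\inf_{c\in\mathbb C}\frac1{|3Q|}\int_{3Q}|b-c|\,dx,\qquad o^\lambda=\{o(Q)\}_{Q\in\W_\lambda},\qquad \|b\|_{\OSC^\lambda_{p,q}}=\|o^\lambda\|_{\ell^{p,q}}.
\]
\end{definition}

\begin{theorem}\label{bessel}
Let $n\ge0$, $\lambda>0$, $1\le j\le n+1$ and $b\in L^1_{\rm loc}(\R^{n+1}_+)$. For $1<p<\infty$ and $N\ge1$,
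\begin{equation}\label{besselKF}
\|[b,R_{\lambda,j}]\|_{(p,N)}\approx_{n,p}\|MO^{m_\lambda}(b)\|_{(p,N)}\approx_n\|o^\lambda\|_{(p,N)}.
\end{equation}
In particular, for $(p,q)$ as in \eqref{lorentz},
\[
\|[b,R_{\lambda,j}]\|_{S^{p,q}}\approx_{n,p,q}\|b\|_{\OSC^\lambda_{p,q}}.
\]
If $n\ge1$, then also $s_k([b,R_{\lambda,j}])\approx_n(o^\lambda)^*_k$ for every $k$. None of the constants depends on $\lambda$.
\end{theorem}

For fixed $\lambda$ this contains \eqref{source}. Indeed, by doubling, $MO_Q^{m_\lambda}(b)$ is then comparable to the mean oscillation over $3Q\cap\R^{n+1}_+$. Each such set lies in a cube of comparable size from the adjacent systems, and conversely.

The space $\OSC^0_{p,q}$ is the unweighted oscillation space of the half-space. For $p=q>n+1$ it is the classical Besov space $\dot B^{(n+1)/p}_{p,p}$; compare \cite{H2}. The next result gives the exact cost of using it in place of $\OSC^\lambda_{p,q}$.

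\begin{theorem}\label{sharp}
Let $n,\lambda,j$ and $b$ be as in Theorem \ref{bessel}.
\begin{enumerate}
\item If $n+1<p<\infty$ and $0<q\le\infty$, or if $p=q=\infty$, then
\[
(1+\lambda)^{\frac{n+1}p-1}\|b\|_{\OSC^0_{p,q}}\lesssim_{n,p,q}\|[b,R_{\lambda,j}]\|_{S^{p,q}}\lesssim_{n,p,q}\|b\|_{\OSC^0_{p,q}}.
\]
For every $\lambda$, each bound is attained, up to constants depending on $n,p,q$, by a non-zero $b\in C_c^\infty(\R^{n+1}_+)$.
\item If $n\ge1$, then $\|[b,R_{\lambda,j}]\|_{S^{n+1,\infty}}\approx_n\|\nabla b\|_{L^{n+1}(\R^{n+1}_+,dx)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $\lambda$, part (2) is due to \cite{FLSZ,H2}; the uniformity is what is added here. Section \ref{app} shows that Theorem \ref{main} fails for $p=1$, fails if ``log-concave'' is replaced by ``doubling'', and fails in general for a single component of $R$. We do not track the dependence on $d$, and we do not treat $\lambda<0$, where $m_\lambda$ is not log-concave.
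\end{remark}

\subsection{Difficulties and our strategies}
There are three obstacles.

$\bullet$ Cubes of comparable size need not have comparable measures. Dividing by the measure of a larger cube is a device from non-homogeneous analysis \cite{NTV,To}, but the polynomial growth condition of that theory is not available uniformly. We express each failure of doubling as a power of the ratio $\sup_Bw/w(x)$. Any power below $1/2$ can be absorbed by a maximal operator on $L^2(\mu)$ (Lemma \ref{max}), and the heat kernel estimates cost strictly less than $1/2$.

$\bullet$ The kernel expansions of \cite{FLLX} use derivatives of high order, which need not exist here. For the upper bound we use instead the sharp function of Fefferman and Stein \cite{FS}, following Str\"omberg's argument for commutators (see \cite{J}) and its semigroup variants \cite{ACDH,Ma}. To reach the $k$-th singular value, we impose $O(k)$ linear conditions. They remove the $k-1$ worst cubes from the sharp function (Lemma \ref{crit}).

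$\bullet$ There is no formula for the kernel of $R$. We derive its non-degeneracy on doubling cubes from the identity $R^*\nabla=L^{1/2}$ and the positivity of the heat kernel. The median method (see \cite{LOR}) and nearly weakly orthogonal sequences \cite{RS} then control the oscillation on those cubes. Log-concavity reduces all other cubes to them.

\subsection{Organization of the paper}
Section \ref{prel} contains the geometric and heat kernel estimates, and Section \ref{self} proves an inequality of John--Nirenberg type. Sections \ref{upper} and \ref{lower} give the two halves of Theorem \ref{main}. Theorems \ref{bessel} and \ref{sharp} are proved in Section \ref{secB}, and the counterexamples are in Section \ref{app}.

\section{Notation and preliminaries}\label{prel}

\subsection{Notation}
The constants $c,C$ and those implicit in $\lesssim$ and $\approx$ depend only on $d$, unless other parameters are indicated. Cubes are parallel to the axes, and $mB$ is the concentric dilate of $B$. We write
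\begin{gather*}
Q(x,r)=x+[-r,r]^d,\qquad V(x,r)=\mu(Q(x,r)),\qquad W(B)=\sup_Bw,\\
\Gamma(x,r)=\frac{W(Q(x,r))}{w(x)},\qquad f_r(x)=\fint_{Q(x,r)}f\,d\mu\qquad(x\in\Omega),\\
\av{f}_{s,B}=\Big(\fint_B|f|^sd\mu\Big)^{1/s},\qquad \omega(E)=\inf_c\int_E|b-c|\,d\mu,\qquad a(Q)=MO_Q^\mu(b).
\end{gather*}
The operator $R$ commutes with complex conjugation, so $\operatorname{Re}b$ and $\operatorname{Im}b$ can be treated separately. \emph{From now on $b$ is real.}

For sequences and for operators, $\|x\|_{(p,N)}$ is equivalent, with absolute constants, to
\begin{equation}\label{Kf}
\inf\{\|x'\|_p+N^{1/p}\|x''\|_\infty:x=x'+x''\}.
\end{equation}
Call a monotone sublinear map between non-negative families \emph{admissible} if its norms on $\ell^1$ and on $\ell^\infty$ are $\lesssim1$. By \eqref{Kf} with $p=1$ and the Hardy--Littlewood--P\'olya inequality, an admissible map is bounded for every $\|\cdot\|_{(p,N)}$, uniformly in $p\ge1$ and $N$.

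\subsection{Preliminaries on log-concave measures}
We use Pr\'ekopa's inequality \cite{Pr}:
\begin{equation}\label{prek}
\mu((1-\theta)E+\theta F)\ge\mu(E)^{1-\theta}\mu(F)^\theta,\qquad 0<\theta<1.
\end{equation}

\begin{lemma}\label{dil}
Let $B$ be a cube, $x\in B\cap\Omega$ and $0<\theta\le1$. Then
\begin{gather}
\fint_B(W(B)/w)^{1-\theta}d\mu\le\theta^{-d},\label{D1}\\
\mu(B)\le\theta^{-d}\,(W(B)/w(x))^{1-\theta}\,\mu(x+\theta(B-x)).\label{D2}
\end{gather}
\end{lemma}
\begin{proof}
A change of variables and log-concavity give
\[
\mu(B)\ge\mu(x+\theta(B-x))\ge\theta^dw(x)^{1-\theta}\int_Bw^\theta\,dy.
\]
For \eqref{D1}, let $w(x)\to W(B)$. For \eqref{D2}, use $w^\theta\ge W(B)^{\theta-1}w$ on $B$.
\end{proof}

The next lemma is a variant of Borell's lemma \cite{Bor}.

\begin{lemma}\label{rev}
There is $\gamma>0$ such that $V(x,r)\lesssim(r/r')^\gamma V(x,r')$ for all $x\in\R^d$ and $0<r\le r'\le\rho$. In particular, for dyadic cubes $P\subset Q\in\D_\mu$,
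\begin{equation}\label{revd}
\mu(P)\lesssim(\ell(P)/\ell(Q))^\gamma\mu(3Q).
\end{equation}
\end{lemma}
\begin{proof}
We may take $x=0$. Let $B=Q(0,r)$, and suppose that $0<\mu(5B)\le\frac32\mu(B)$. For $t\ge2$ put $E_t=2tB\setminus tB$. Then $(1-\frac2t)B+\frac2tE_t\subset5B\setminus B$, so \eqref{prek} gives $\mu(E_t)\le2^{-t/2}\mu(B)$. Summing over $t=2^i$, we see that $\mu$ is finite and $\rho\le Cr$. Hence $V(x,r)\le\frac23V(x,5r)$ whenever $r<\rho/C$. Now iterate.
\end{proof}

\subsection{Two maximal inequalities}

\begin{lemma}\label{max}
If $1\le s<2$ and $0\le\kappa<1/2$, then
\[
\M_{s,\kappa}f(x)=\sup_{r>0}\Gamma(x,r)^\kappa\av{f}_{s,Q(x,r)}
\]
satisfies $\|\M_{s,\kappa}f\|_{L^2(\mu)}\lesssim_{s,\kappa}\|f\|_{L^2(\mu)}$.
\end{lemma}
\begin{proof}
Let $d\nu=w^{1-2\kappa}dx$. By \eqref{D1}, $\mu(B)\gtrsim_\kappa W(B)^{2\kappa}\nu(B)$. Therefore
\[
W(B)^{\kappa s}\fint_B|f|^sd\mu\lesssim_\kappa W(B)^{-\kappa(2-s)}\fint_B|f|^sw^{2\kappa}d\nu\le\fint_B|w^\kappa f|^sd\nu.
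\]
Thus $w^\kappa\M_{s,\kappa}f\lesssim_\kappa(M_\nu|w^\kappa f|^s)^{1/s}$, where $M_\nu$ is the centred maximal operator of $\nu$. By Besicovitch's theorem, $M_\nu$ is bounded on $L^{2/s}(\nu)$ with a constant independent of $\nu$. Finally, $\|w^\kappa F\|_{L^2(\nu)}=\|F\|_{L^2(\mu)}$ for every $F$.
\end{proof}

\begin{lemma}\label{FSl}
Let $1<u<\infty$, $0<\ell<\infty$ and $U\in L^u(\mu)$. Put
\[
U^\flat_\ell(x)=\sup_{0<r\le\ell}\min\Big\{|U_r(x)|,\ \fint_{Q(x,r)}|U-U_r(x)|\,d\mu\Big\}.
\]
Then $\|U\|_u\lesssim_u\|U_\ell^\flat\|_u+\|U_\ell\|_u$.
\end{lemma}
\begin{proof}
Let $\sigma>0$, $0<\varepsilon\le1/2$ and $E=\{|U|>3\sigma,\ U_\ell^\flat\le\varepsilon\sigma,\ |U_\ell|\le\sigma\}$. By Lebesgue's theorem and continuity in $r$, for almost every $x\in E$ there is $r<\ell$ with $|U_r(x)|=2\sigma$. The mean oscillation of $U$ on $B=Q(x,r)$ is then at most $\varepsilon\sigma$. So $\sigma<|U|<3\sigma$ on $B$ outside a set of measure at most $\varepsilon\mu(B)$, and
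\[
\mu(B\cap\{|U|>3\sigma\})\le2\varepsilon\mu(B\cap\{|U|>\sigma\}).
\]
Besicovitch's theorem gives $\mu(E)\le C\varepsilon\mu\{|U|>\sigma\}$. Integrate against $\sigma^{u-1}d\sigma$ and take $\varepsilon$ small.
\end{proof}

\subsection{Heat kernel and Riesz transform kernel estimates}
The entropy relative to $\mu$ is displacement convex \cite{Mc}, so $(\overline\Omega,|\cdot|,\mu)$ is an $\mathrm{RCD}(0,\infty)$ space in the sense of \cite{AGMR}. Its heat semigroup is the Markov semigroup $H_t=e^{-tL}$, which has a symmetric kernel $h_t\ge0$ with respect to $\mu$. We quote four results.
\begin{itemize}
\item[(F1)] Wang's Harnack inequality \cite[Theorem 3.1]{Li}: for $x,y\in\Omega$,
\[
|H_tf(x)|^{4/3}\le e^{|x-y|^2/t}H_t(|f|^{4/3})(y).
\]
\item[(F2)] The gradient bound $|\nabla H_tf|\le H_t|\nabla f|$ holds almost everywhere, for $f$ in the domain of $\nabla$ \cite[Corollary 3.5]{Sa}.
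\item[(F3)] For $1<u<\infty$, $R$ is bounded on $L^u(\mu)$ with a constant depending only on $u$. This is due to Bakry \cite{Ba} in the smooth case; see \cite[Theorem 1.1]{CTT} for the present generality.
\item[(F4)] If $\mu$ is finite, then $L\ge c\rho^{-2}$ on functions of mean zero \cite{Bo}.
\end{itemize}
The use of (F1) to obtain Gaussian bounds without doubling is known; see \cite{Ta}. We need a version with derivatives and with an enlarged radius.

\begin{lemma}\label{heat}
There is $\theta_0=\theta_0(d)\in(0,1)$ such that, with $r=\sqrt t+\theta_0|x-y|$,
\[
h_t(x,y)+e^{ct/\rho^2}\big(\sqrt t\,|\nabla_xh_t(x,y)|+t|\nabla_y\nabla_xh_t(x,y)|\big)\lesssim\frac{e^{-c|x-y|^2/t}}{\sqrt{V(x,r)V(y,r)}}
\]
almost everywhere. For almost every $x$, the function $\nabla_xh_t(x,\cdot)$ is locally Lipschitz in $\Omega$.
\end{lemma}
\begin{proof}
Let $\delta=\dist(E,F)$. The Davies--Gaffney estimate says that $\|1_EH_t1_F\|_{2\to2}\le e^{-\delta^2/4t}$. Interpolation with $L^1$ gives $\|1_EH_t1_F\|_{3/2\to3/2}\le e^{-\delta^2/6t}$. We also have
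\begin{equation}\label{gaff}
\|1_E\sqrt t\,\nabla H_t1_F\|_{2\to2}\lesssim e^{-c\delta^2/t-ct/\rho^2}.
\end{equation}
Indeed, the bound $Ce^{-ct/\rho^2}$ follows from (F4) and the spectral theorem. For $\delta\ge\sqrt t$, the bound $Ce^{-c\delta^2/t}$ follows from Caccioppoli's inequality
\[
\|\chi\nabla v\|_2^2\le2\|\chi^2v\|_2\|Lv\|_2+4\|v\nabla\chi\|_2^2,
\]
applied with $v=H_t(1_Ff)$ and $\chi=(1-2\dist(\cdot,E)/\delta)_+$. The geometric mean of the two bounds is \eqref{gaff}.

Let $x\in\Omega$, $r>0$ and $D\ge0$, and let $f$ be supported in $F=\{z:|z-x|\ge D\}$. Averaging (F1) over $y\in Q(x,r)$ gives
\[
|H_tf(x)|^{4/3}\le e^{dr^2/t}V(x,r)^{-2/3}\|1_{Q(x,r)}H_t1_F\|_{3/2\to3/2}\|f\|_2^{4/3}.
\]
Since $\dist(Q(x,r),F)^2\ge D^2/2-dr^2$, this bounds the first term in
\begin{equation}\label{row}
\|h_t(x,\cdot)\|_{L^2(F)}+e^{ct/\rho^2}\sqrt t\,\|\nabla_xh_t(x,\cdot)\|_{L^2(F)}\lesssim\frac{e^{Cr^2/t-cD^2/t}}{\sqrt{V(x,r)}}.
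\end{equation}
For the second term, (F2) gives $|\nabla H_{2t}f(x)|\le\int h_t(x,z)|\nabla H_tf(z)|\,d\mu(z)$. Split the integral at $|z-x|=D/2$, and use the bound for the first term together with \eqref{gaff}. The case $D=0$ shows that $x\mapsto h_t(x,\cdot)\in L^2(\mu)$ is locally Lipschitz in $\Omega$. It is therefore differentiable almost everywhere, which justifies the notation in \eqref{row}.

Now differentiate $h_{2t}(x,y)=\int h_t(x,z)h_t(y,z)\,d\mu(z)$. Every $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. So the Cauchy--Schwarz inequality and \eqref{row} give the assertion for arbitrary $r$, with an extra factor $e^{Cr^2/t}$. For the stated $r$ and small $\theta_0$, the Gaussian absorbs this factor.
\end{proof}

Since $R=\pi^{-1/2}\int_0^\infty\nabla H_t\,t^{-1/2}dt$ in the strong sense, the kernel of $R$ off the diagonal is
\[
K(x,y)=\pi^{-1/2}\int_0^\infty\nabla_xh_t(x,y)\,t^{-1/2}dt.
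\]
If $0<r\le\min\{\rho,\theta_0|x-y|\}$, then Lemmas \ref{heat} and \ref{rev} give
\begin{equation}\label{kernel}
\begin{split}
|K(x,y)|+r|\nabla_yK(x,y)|&\lesssim\int_0^\infty\frac{e^{-cr^2/t-ct/\rho^2}}{\sqrt{V(x,r+\sqrt t)V(y,r+\sqrt t)}}\frac{dt}t\\
&\lesssim\frac1{\sqrt{V(x,r)V(y,r)}}.
\end{split}
\end{equation}
Note that $\int_BV(x,r)^{-1}d\mu(x)\le1$ for every cube $B$ of side at most $r$. Hence $K$ is square integrable on $E\times F$ whenever $E$ and $F$ are bounded and $\dist(E,F)>0$.

\section{A self-improvement lemma for the oscillation}\label{self}

We first show that the oscillation on a cube is controlled by the oscillations on smaller cubes.

\begin{lemma}\label{glue}
Let $B=Q(x,r)$, and let $\delta\le\min\{r,\rho\}$ be a power of two. Let $P$ range over the dyadic cubes of side $\delta$ that meet $B$. Then
\[
\omega(B)\lesssim(r/\delta)^d\sum_P\omega(3P)\lesssim(r/\delta)^d\,V(x,r+3\delta)\max_Pa(P).
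\]
\end{lemma}
\begin{proof}
Cut a box $S$ into $m\ge2$ congruent consecutive slabs $S_i$, and put $\omega_i=\omega(S_i\cup S_{i+1})$. We claim that
\begin{equation}\label{slab}
\omega(S)\le3m\sum_i\omega_i.
\end{equation}
We may assume that the right side is finite. Let $c_i$ be the mean of $b$ on $S_i$ when $\mu(S_i)>0$. Then
\[
\min\{\mu(S_i),\mu(S_{i+1})\}\,|c_i-c_{i+1}|\le\omega_i.
\]
Let $S_{i_0}$ have the largest measure. By \eqref{prek}, $\mu(S_k)\ge\mu(S_i)$ for all $k$ between $i$ and $i_0$. Hence $\mu(S_i)|c_i-c_{i_0}|\le\sum_k\omega_k$. Since also $\int_{S_i}|b-c_i|\,d\mu\le2\omega(S_i)$, summing over $i$ proves \eqref{slab}.

Start from the union of the cubes $P$, and apply \eqref{slab} in each coordinate direction in turn, with slabs of width $\delta$. Each resulting box has sides at most $2\delta$, so it lies in $3P$ for its lowest corner cube $P$. This proves the first inequality. The second holds because the cubes $5P$ lie in $Q(x,r+3\delta)$ and have bounded overlap.
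\end{proof}

Let $\eta\le1$ be a power of two. For $Q\in\D_\mu$ put
\[
\hat a(Q)=\max\{a(P):P\subset7Q,\ \ell(P)=\eta\ell(Q)/16\}.
\]
By moving in small steps, we can compare averages at the cost of an arbitrarily small power of the density ratio.

\begin{lemma}\label{slow}
Let $Q\in\D_\mu$, $\ell=\ell(Q)$, $x\in Q\cap\Omega$, $y\in Q(x,\ell)\cap\Omega$ and $r,r'\in[\ell/2,\ell]$. Then
\[
\fint_{Q(x,r)}|b-b_{r'}(y)|\,d\mu\lesssim_\eta G\,\hat a(Q),\qquad\text{where }G=\Big(\frac{W(Q(x,3\ell))}{\min\{w(x),w(y)\}}\Big)^\eta.
\]
\end{lemma}
\begin{proof}
Put $\delta=\eta\ell/16$. Divide the segment from $(x,r)$ to $(y,r')$ by $O(1/\eta)$ points $(z_i,r_i)$ with $|z_i-z_{i+1}|_\infty+|r_i-r_{i+1}|\le\delta$. Let $B_i=Q(z_i,r_i)$. Then $B_i\cup B_{i+1}\subset Q(z_i,r_i+\delta)$, and $w(z_i)\ge\min\{w(x),w(y)\}$.

For $k\in\{i,i+1\}$, apply \eqref{D2} with $\theta=r_k/(r_k+5\delta)$. Since $\theta\ge1/2$ and $1-\theta\le\eta$, we get
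\[
V(z_i,r_i+4\delta)\le V(z_k,r_k+5\delta)\lesssim G\mu(B_k).
\]
Lemma \ref{glue} now gives $\omega(B_i\cup B_{i+1})\lesssim_\eta G\hat a(Q)\min\{\mu(B_i),\mu(B_{i+1})\}$. This bounds both the mean oscillation on $B_i$ and the difference of the means on $B_i$ and $B_{i+1}$. Sum over $i$.
\end{proof}

The next lemma takes the place of \cite[Proposition 4.1]{RS} and of its Bessel version in \cite[Section 3]{FLLX}.

\begin{lemma}\label{JN}
Let $b$ be bounded, $1<u<\infty$ and $\eta\le1/(4u)$. There is a family $\beta$ on $\D_\mu$ with the following properties.
\begin{enumerate}
\item $\|\beta\|_{(p,N)}\lesssim_{u,\eta}\|a\|_{(p,N)}$ for all $p\ge1$ and $N\ge1$.
\item Let $Q\in\D_\mu$, $\ell=\ell(Q)$ and $x\in Q\cap\Omega$. If $m\ge8$ is a power of two and $B=Q(x,m\ell)$, then
\[
\av{(b-b_\ell(x))1_B}_{u,2B}\lesssim_{u,\eta}m^{d+2}\,\Gamma(x,2m\ell)^\eta\,\beta(Q).
\]
\end{enumerate}
\end{lemma}
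\begin{proof}
In this proof the constants may depend on $u$ and $\eta$. Define
\begin{align*}
\alpha(Q)&=\hat a(Q)+\Big(\frac1{\mu(3Q)}\int_Q\ \sup_{P:\,y\in P\subset Q}\hat a(P)^{2u}\,d\mu(y)\Big)^{1/2u},\\
\alpha_m(Q)&=\max\{\alpha(Q'):\ell(Q')=\ell(Q),\ Q'\subset3mQ\},\qquad \beta=\sum_{m=8,16,\dots}m^{-d-1}\alpha_m.
\end{align*}
The maps $a\mapsto\hat a$ and $\alpha\mapsto\beta$ are admissible. The map $\hat a\mapsto\alpha$ is clearly bounded on $\ell^\infty$. It is bounded on $\ell^1$ because, by \eqref{revd},
\[
\alpha(Q)\lesssim\sum_{P\subset Q}(\ell(P)/\ell(Q))^{\gamma/2u}\,\hat a(P).
\]
This proves (1).

For (2), put $c=b_\ell(x)$, $B'=Q(x,(m+2)\ell)$, and
\[
D(y)=(W(2B)/w(y))^\eta,\qquad A(y)=\sup\{\hat a(P):y\in P,\ \ell(P)\le\ell\}.
\]
Every dyadic cube $Q'$ of side $\ell$ that meets $B'$ satisfies $Q'\subset3mQ$ and $3Q'\subset2B$. This and \eqref{D1} give
\begin{equation}\label{AD}
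\av{A1_{B'}}_{2u,2B}\lesssim\alpha_m(Q),\qquad \av{D}_{2u,2B}\lesssim1.
\end{equation}
Let $y\in B'\cap\Omega$ and $0<r\le\ell$. Note that $Q(y,3\ell)\subset2B$. Apply Lemma \ref{slow} at the point $y$ on each dyadic scale between $r$ and $\ell$, and then at scale $\ell$ along the segment from $y$ to $x$. This yields
\begin{gather*}
\fint_{Q(y,r)}|b-b_r(y)|\,d\mu\lesssim D(y)A(y),\\
|b_r(y)-c|\lesssim\log(2\ell/r)D(y)A(y)+mD(x)D(y)\alpha_m(Q).
\end{gather*}
Choose $\varphi$ with $1_B\le\varphi\le1_{Q(x,(m+1)\ell)}$ and $|\nabla\varphi|\lesssim1/\ell$, and let $U=(b-c)\varphi$. Then
\[
\fint_{Q(y,r)}|U-(b_r(y)-c)\varphi(y)|\,d\mu\lesssim\fint_{Q(y,r)}|b-b_r(y)|\,d\mu+\frac r\ell|b_r(y)-c|.
\]
Also $|U_\ell(y)|\le\fint_{Q(y,\ell)}|b-c|\,d\mu$. Therefore
\[
U^\flat_\ell(y)+|U_\ell(y)|\lesssim D(x)D(y)\big(A(y)+m\alpha_m(Q)\big)1_{B'}(y),\qquad y\in\Omega.
\]
By Lemma \ref{FSl}, the Cauchy--Schwarz inequality and \eqref{AD},
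\[
\av{(b-c)1_B}_{u,2B}\lesssim mD(x)\alpha_m(Q)\le m^{d+2}D(x)\beta(Q).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}: upper bound}\label{upper}

Put $\theta_1=\theta_0/16$ and $\kappa_1=(1-\theta_1)/2<1/2$. Fix $p_1\in(1,2)$ with $\kappa_1p_1'<1$, and write
\[
\M_1=\M_{p_1,\kappa_1},\qquad S_t=(I-H_t)^{d+1}.
\]
Let $\Lambda\ge8$ be a power of two, to be fixed in Lemma \ref{crit}. Given $x\in\Omega$ and a finite $r\in(0,\rho]$, let $Q_{x,r}\in\D_\mu$ be the cube containing $x$ whose side $\ell$ satisfies $r\le\ell<2r$. Set
\[
\tau=\Lambda\ell,\qquad t=\tau^2,\qquad B_j=Q(x,2^j\tau),\qquad Z_0=B_0,\qquad Z_j=B_j\setminus B_{j-1}\quad(j\ge1).
\]

Let $\mathcal T_\sigma$ be one of the operators $H_\sigma$, $\sqrt\sigma\,\nabla H_\sigma$ and $\sqrt\sigma\,H_\sigma\nabla^*$. Assume that $j\ge1$ and $\sigma>0$, or that $j=0$ and $\sigma\ge t$. We claim that, for almost every $y\in Q(x,\ell)\cap\Omega$,
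\begin{equation}\label{tail}
|\mathcal T_\sigma(F1_{Z_j})(y)|\lesssim e^{-c4^jt/\sigma}\Big(\frac{w(x)}{w(y)}\Big)^{\kappa_1}\Gamma(x,2^{j+1}\tau)^{\kappa_1}\av{F1_{B_j}}_{p_1,B_{j+1}},
\end{equation}
with constants independent of $\Lambda$.

Indeed, let $z\in Z_j\cap\Omega$. If $j\ge1$, then $|y-z|\ge2^{j-2}\tau$. So in both cases $\sqrt\sigma+\theta_0|y-z|\ge\theta_1\ell(B_{j+1})$. By Lemma \ref{heat} and \eqref{D2}, the kernel of $\mathcal T_\sigma$ at $(y,z)$ is at most
\[
\frac{Ce^{-c4^jt/\sigma}}{\mu(B_{j+1})}\Big(\frac{W(B_{j+1})}{w(y)}\Big)^{\kappa_1}\Big(\frac{W(B_{j+1})}{w(z)}\Big)^{\kappa_1}.
\]
H\"older's inequality in $z$ and \eqref{D1} give \eqref{tail}. The factor depending on $y$ is bounded on average, because \eqref{D1} also gives
\begin{equation}\label{harmless}
\fint_{Q(x,r)}\max\{1,w(x)/w(y)\}^{\kappa_1}d\mu(y)\le2^d.
\end{equation}

\begin{lemma}\label{crit}
There are powers of two $\Lambda\ge8$ and $\varepsilon\le1/4$, depending only on $d$, with the following property. Let $\mathcal F\subset\D_\mu$ and $U,\Psi\in L^2(\mu)$, where $U\perp\ker L$ and $\Psi\ge0$. Suppose that
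\begin{enumerate}
\item $\int_PU\,d\mu=0$ whenever $Q\in\mathcal F$ and $P\subset3Q$ is dyadic with $\ell(P)=\varepsilon\ell(Q)$;
\item $\fint_{Q(x,r)}|S_tU|\,d\mu\le\Psi(x)$ whenever $Q_{x,r}\notin\mathcal F$.
\end{enumerate}
Then $\|U\|_2\lesssim\|\Psi\|_2$.
\end{lemma}
\begin{proof}
Suppose first that $Q_{x,r}\in\mathcal F$. The dyadic cubes of side $\varepsilon\ell$ contained in $Q(x,r)$ cover $Q(x,(1-2\varepsilon)r)$, and $U$ has integral zero on each of them. By \eqref{D2},
\[
\frac{V(x,(1-2\varepsilon)r)}{V(x,r)}\ge(1-2\varepsilon)^d\,\Gamma(x,r)^{-2\varepsilon}\ge1-2\varepsilon\big(d+\log\Gamma(x,r)\big).
\]
H\"older's inequality on the remaining part of $Q(x,r)$ gives
\begin{equation}\label{badcube}
|U_r(x)|\lesssim\varepsilon^{1/p_1'}\M_1U(x).
\end{equation}

Suppose next that $Q_{x,r}\notin\mathcal F$. The function $v=U-S_tU$ is a fixed linear combination of $H_{kt}U$, $1\le k\le d+1$. Summing \eqref{tail} over $j$, we obtain
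\[
\tau|\nabla v(y)|\lesssim(w(x)/w(y))^{\kappa_1}\M_1U(x),\qquad y\in Q(x,\ell)\cap\Omega.
\]
On the segment from $x$ to $y$ we have $w\ge\min\{w(x),w(y)\}$. Integrating along it and using \eqref{harmless} gives
\[
\fint_{Q(x,r)}|U-v(x)|\,d\mu\le\Psi(x)+C\Lambda^{-1}\M_1U(x).
\]
The two cases show that, for every finite $\ell_0\le\rho$,
\[
U^\flat_{\ell_0}\lesssim\Psi+(\Lambda^{-1}+\varepsilon^{1/p_1'})\M_1U.
\]

It remains to estimate $U_{\ell_0}$. If $\mu$ is infinite, then $\|U_{\ell_0}\|_2\to0$ as $\ell_0\to\infty$, by dominated convergence. If $\mu$ is finite, take $\ell_0=\rho$ and $v=U-S_{\Lambda^2\rho^2}U$. By \eqref{badcube} and (2),
\[
|U_\rho|\lesssim\varepsilon^{1/p_1'}\M_1U+\Psi+\M_1v,
\]
and $\|v\|_2\lesssim e^{-c\Lambda^2}\|U\|_2$ by (F4). In either case Lemmas \ref{FSl} and \ref{max} give
\[
\|U\|_2\le C\|\Psi\|_2+C(\Lambda^{-1}+\varepsilon^{1/p_1'})\|U\|_2,
\]
with $C$ independent of $\Lambda$ and $\varepsilon$. Choose them so that the last term is at most $\frac12\|U\|_2$.
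\end{proof}

With $\Lambda$ fixed, choose $p_1\le p_2<p_3<2$ such that
\[
\kappa_2:=\max\Big\{\kappa_1,\ \frac1{p_2}\Big(1-\frac1{4\Lambda}\Big)\Big\}<\frac12.
\]
Define $u$ by $1/u=1/p_2-1/p_3$. Choose a power of two $\eta\le1/(4u)$ with $\kappa_2+\eta<1/2$, and write $\M=\M_{p_3,\kappa_2+\eta}$. All these parameters depend only on $d$. For bounded $b$, let $\beta$ be given by Lemma \ref{JN}.

\begin{lemma}\label{local}
Let $b$ be bounded, let $A=I$ or $A=R^*$, and let $F\in L^2(\mu)$ be scalar or vector valued accordingly. Then
\[
\fint_{Q(x,r)}\big|S_tA\big((b-b_\ell(x))F\big)\big|\,d\mu\lesssim\beta(Q_{x,r})\,\M F(x).
\]
\end{lemma}
\begin{proof}
Put $G=(b-b_\ell(x))F$. We show that, for $j\ge0$,
\begin{equation}\label{piece}
\fint_{Q(x,r)}|S_tA(G1_{Z_j})|\,d\mu\lesssim4^{-(d+1)j}\,\Gamma(x,2^{j+1}\tau)^{\kappa_2}\av{G1_{B_j}}_{p_2,B_{j+1}}.
\end{equation}

Let $j=0$. By (F3), $S_tA$ is bounded on $L^{p_2}(\mu)$. By \eqref{D2} with $\theta=1/(4\Lambda)$, we have $\mu(B_1)\lesssim\Gamma(x,2\tau)^{1-\theta}V(x,r)$. These two facts and H\"older's inequality give \eqref{piece}.

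Let $j\ge1$. If $A=I$, note that $G1_{Z_j}$ vanishes on $Q(x,r)$, and apply \eqref{tail} and \eqref{harmless} to each $H_{kt}$. If $A=R^*$, write, as in \cite{ACDH},
\[
S_tR^*=\int_0^\infty\sqrt{\xi t}\,H_{\xi t}\nabla^*\,\psi(\xi)\frac{d\xi}{\sqrt\xi},\qquad \psi(\xi)=\frac1{\sqrt\pi}\sum_{k=0}^{d+1}(-1)^k\binom{d+1}k\frac{1_{\{\xi>k\}}}{\sqrt{\xi-k}}.
\]
The function $\psi$ is locally integrable. For $\xi\ge d+2$ it is a difference of order $d+1$ of $\xi^{-1/2}$, so $|\psi(\xi)|\lesssim\xi^{-d-3/2}$ there. Hence
\[
\int_0^\infty e^{-c4^j/\xi}|\psi(\xi)|\frac{d\xi}{\sqrt\xi}\lesssim4^{-(d+1)j},
\]
and \eqref{piece} follows again from \eqref{tail} and \eqref{harmless}.

Finally, H\"older's inequality and Lemma \ref{JN} with $m=2^j\Lambda$ give
\[
\av{G1_{B_j}}_{p_2,B_{j+1}}\lesssim2^{(d+2)j}\,\Gamma(x,2^{j+1}\tau)^\eta\,\beta(Q_{x,r})\av{F}_{p_3,B_{j+1}}.
\]
Since $2(d+1)>d+2$, we can sum \eqref{piece} over $j$.
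\end{proof}

\begin{proposition}\label{up}
For $1\le p<\infty$ and $N\ge1$, we have $\|[b,R]\|_{(p,N)}\lesssim\|a\|_{(p,N)}$.
\end{proposition}
\begin{proof}
Assume first that $b$ is bounded. Let $T=[b,R]$, and let $\Pi$ be the orthogonal projection onto $\ker L$. For $g\in L^2(\mu;\mathbb C^d)$ put $U=(I-\Pi)T^*g$. Since $S_t\Pi=0$, for every constant $c$ we have
\[
S_tU=S_tR^*((b-c)g)-S_t((b-c)R^*g).
\]
Fix $k\ge1$. The set $\mathcal F=\{Q:\beta(Q)>\beta_k^*\}$ has at most $k-1$ elements. By Lemma \ref{local}, condition (2) of Lemma \ref{crit} holds with
\[
\Psi=C\beta_k^*\big(\M g+\M(R^*g)\big).
\]
Condition (1) consists of at most $C_1(k-1)$ continuous linear conditions on $g$, where $C_1=(3/\varepsilon)^d$. When they hold, Lemmas \ref{crit} and \ref{max} give $\|U\|_2\lesssim\beta_k^*\|g\|_2$. Therefore
\[
s_{C_1(k-1)+1}\big((I-\Pi)T^*\big)\lesssim\beta_k^*,\qquad k\ge1.
\]

If $\mu$ is infinite, then $\Pi=0$. Otherwise $\Pi T^*$ has rank at most one, and its norm is
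\[
\|T1\|_2/\|1\|_2=\|Rb\|_2/\|1\|_2=\|b-\Pi b\|_2/\|1\|_2.
\]
Apply Lemma \ref{crit} to $U=b-\Pi b$ and $\mathcal F=\emptyset$, using Lemma \ref{local} with $A=I$ and $F=1$. This gives $\|\Pi T^*\|\lesssim\beta_1^*$. In both cases, $\|T\|_{(p,N)}\lesssim\|\beta\|_{(p,N)}\lesssim\|a\|_{(p,N)}$.

For general $b$ we may assume that $a$ is bounded. The truncations $b^{(i)}=\max\{-i,\min\{b,i\}\}$ have no larger oscillations than $b$. The operators $[b^{(i)},R]$ are thus uniformly bounded, and they converge weakly to $[b,R]$. The norm $\|\cdot\|_{(p,N)}$ is the supremum of its values on finite-dimensional compressions, so it is weakly lower semicontinuous. The estimate follows.
\end{proof}

\section{Proof of Theorem \ref{main}: lower bound}\label{lower}

We begin with a form of the nearly weakly orthogonal estimate of \cite{RS} that needs only reverse doubling.

\begin{lemma}\label{nwo}
Let $m$ be an odd integer and $1<p<\infty$. For $Q\in\D_\mu$, let $f_Q$ and $g_Q$ be supported in $mQ$ and bounded in modulus by $\mu((m+2)Q)^{-1/2}$. Then every bounded operator $T$ satisfies
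\[
\|\{|\av{Tf_Q,g_Q}|\}_Q\|_{(p,N)}\lesssim_{m,p}\|T\|_{(p,N)}.
\]
\end{lemma}
\begin{proof}
Clearly $|\av{Tf_Q,g_Q}|\le\|T\|$. By \eqref{Kf}, it suffices to prove boundedness from $S^p$ to $\ell^p$. Put $v=2p'$. By duality and H\"older's inequality, it is enough to show that the operator $A:e_Q\mapsto\alpha_Qf_Q$ on $\ell^2(\D_\mu)$ satisfies $\|A\|_{S^v}\lesssim_{m,p}\|\alpha\|_{\ell^v}$ for finitely supported $\alpha$. The same argument applies to $g_Q$.

Splitting $mQ$ into $m^d$ dyadic cubes and reindexing, we may assume that $m=1$. Then $A^*A=G_0+\sum_{j\ge1}(G_j+G_j^*)$, where $G_j$ has the entries $\bar\alpha_P\alpha_Q\av{f_Q,f_P}$ for $P\subset Q$ with $\ell(P)=2^{-j}\ell(Q)$. The columns of $G_j$ have disjoint supports, so their norms are its singular values. For these pairs,
\[
|\av{f_Q,f_P}|^2\le\pi_{P,Q}:=\frac{\mu(P)}{\mu(3Q)},\qquad\sum_P\pi_{P,Q}\le1,\qquad\pi_{P,Q}\lesssim2^{-j\gamma},
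\]
the last by \eqref{revd}. The inequalities of H\"older and Jensen give
\[
\|G_j\|_{S^{v/2}}\le\|\alpha\|_{\ell^v}\Big(\sum_Q\sum_P\pi_{P,Q}|\alpha_P|^v\Big)^{1/v}\lesssim2^{-j\gamma/v}\|\alpha\|_{\ell^v}^2.
\]
Sum over $j$.
\end{proof}

Next we reduce matters to doubling cubes. Apply Lemma \ref{glue} to $3Q$ with $\delta=\ell(Q)/8$. For each $Q\in\D_\mu$ with $\mu(5Q)>0$, it gives a dyadic cube $Q'$ such that
\begin{equation}\label{step}
\ell(Q')=\ell(Q)/8,\qquad5Q'\subset4Q,\qquad a(Q)\le C_*\frac{\mu(4Q)}{\mu(5Q)}\,a(Q'),
\end{equation}
where $C_*=C_*(d)\ge1$. Define
\[
\G=\{Q\in\D_\mu:\ 0<\mu(5Q)\le2C_*\mu(4Q),\ \ \ell(Q)\le\delta_0\rho\}.
\]
The number $\delta_0=\delta_0(d)\in(0,1)$ is fixed in Lemma \ref{nondeg}. By \eqref{prek}, the function $m\mapsto\log\mu(mQ)$ is concave. Hence
\begin{equation}\label{doub}
\mu(mQ)\le(2C_*)^{m-4}\mu(4Q),\qquad Q\in\G,\quad m\ge5.
\end{equation}

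\begin{lemma}\label{reduce}
For $p\ge1$ and $N\ge1$, we have $\|a\|_{(p,N)}\lesssim\|a1_{\G}\|_{(p,N)}$.
\end{lemma}
\begin{proof}
Iterate \eqref{step}, stopping when the cube lies in $\G$ or $a$ vanishes on it. At most $O(1)$ steps start from a cube of side greater than $\delta_0\rho$. Every other step contributes a factor at most $1/2$. If $b$ is bounded, then $a$ is bounded, so an infinite iteration forces $a(Q)=0$. Thus, for bounded $b$,
\[
a(Q)\lesssim\sum_{j\ge0}2^{-j}\max\{a(P)1_{\G}(P):P\subset5Q,\ \ell(P)=8^{-j}\ell(Q)\}.
\]
This extends to all $b$, since the oscillations of the truncations $b^{(i)}$ increase to those of $b$. The right side is an admissible function of $a1_{\G}$.
\end{proof}

\begin{lemma}\label{heatlow}
Let $Q\in\G$, $\ell=\ell(Q)$ and $m\ge5$. If $E\subset mQ$ and $\mu(E)\ge\mu(4Q)/2$, then $H_t1_E\gtrsim_m1$ on $mQ\cap\Omega$ for $\ell^2\le t\le2\ell^2$.
\end{lemma}
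\begin{proof}
For $0\le f\le1$ and $x,y\in mQ\cap\Omega$, (F1) gives
\begin{equation}\label{spread}
H_tf(y)\gtrsim_m(H_tf(x))^{4/3}.
\end{equation}
Choose $\varphi$ with $1_{4Q}\le\varphi\le1_{5Q}$ and $|\nabla\varphi|\lesssim1/\ell$. Since $Q\in\G$, the spectral theorem and Jensen's inequality give
\[
\av{H_t\varphi,\varphi}\ge\|\varphi\|_2^2\exp\big(-t\|\nabla\varphi\|_2^2/\|\varphi\|_2^2\big)\gtrsim\mu(5Q).
\]
So $H_t\varphi\gtrsim1$ at some point of $5Q\cap\Omega$. By \eqref{spread}, $H_t\varphi\gtrsim_m1$ on $mQ\cap\Omega$. It follows that $\av{H_t1_E,\varphi}=\int_EH_t\varphi\,d\mu\gtrsim_m\mu(5Q)$. A second use of \eqref{spread} finishes the proof.
\end{proof}

\begin{lemma}\label{nondeg}
There are $\delta_0\in(0,1)$, an odd integer $m$ and a power of two $\varepsilon_0\le1/8$, depending only on $d$, with the following property. Let $Q\in\G$, and let $P$ be a cube with $\ell(P)=\varepsilon_0\ell(Q)$, $3P\subset4Q$ and $\mu(3P)>0$. Then there are a set $E\subset\Omega\cap(mQ\setminus5Q)$ and a measurable unit vector field $e$ on $E$ such that
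\[
\mu(E)\gtrsim\mu(4Q),\qquad K(x,y)\cdot e(x)\gtrsim\frac1{\mu(4Q)}\quad(x\in E,\ y\in3P\cap\Omega).
\]
\end{lemma}
\begin{proof}
Write $\ell=\ell(Q)$. Choose $m_0\ge5$ so that $\theta_0|x-y|\ge4\ell$ whenever $x\notin m_0Q$ and $y\in4Q$. By Lemma \ref{rev}, there is an odd $m>m_0+4$ such that $\mu((m-2)Q)\ge2\mu((m_0+2)Q)$ whenever $m\ell\le\rho$. Put $\delta_0=1/m$.

Let $Z=mQ\setminus m_0Q$. Choose $g$ with $0\le g\le1_Z$ and $|\nabla g|\lesssim1/\ell$, equal to $1$ on $(m-2)Q\setminus(m_0+2)Q$. This last set has measure at least $\mu(4Q)$. We have
\[
R^*\nabla g=L^{1/2}g=\frac1{2\sqrt\pi}\int_0^\infty(g-H_tg)\,t^{-3/2}dt.
\]
Since $g=0$ on $4Q$, Lemma \ref{heatlow} gives, for almost every $y\in4Q\cap\Omega$,
\[
\Big|\int_ZK(x,y)\cdot\nabla g(x)\,d\mu(x)\Big|=\frac1{2\sqrt\pi}\int_0^\infty H_tg(y)\,t^{-3/2}dt\gtrsim\frac1\ell.
\]
So there is $y_0\in3P\cap\Omega$ with $\int_Z|K(x,y_0)|\,d\mu(x)\gtrsim1$.

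By \eqref{kernel} with $r=4\ell$, for $x\in Z\cap\Omega$ and $y\in4Q\cap\Omega$,
\[
|K(x,y)|+\ell|\nabla_yK(x,y)|\lesssim\Phi(x):=\big(\mu(4Q)V(x,4\ell)\big)^{-1/2}.
\]
The observation after \eqref{kernel} gives $\int_Z\Phi^2d\mu\lesssim1/\mu(4Q)$. By \eqref{doub}, it follows that $\int_Z\Phi\,d\mu\lesssim1$, and also $\Phi\gtrsim1/\mu(4Q)$ on $Z$.

Put $E=\{x\in Z\cap\Omega:|K(x,y_0)|\ge c_1\Phi(x)\}$, and discard a null set so that the kernel estimates hold for every $x\in E$. If $c_1=c_1(d)$ is small, then
\[
1\lesssim\int_E|K(x,y_0)|\,d\mu(x)\lesssim\int_E\Phi\,d\mu\lesssim\big(\mu(E)/\mu(4Q)\big)^{1/2}.
\]
The set $3P\cap\Omega$ is convex. So for small $\varepsilon_0$ we have $|K(x,y)-K(x,y_0)|\le c_1\Phi(x)/2$ for all $y$ in it. Take $e(x)=K(x,y_0)/|K(x,y_0)|$.
\end{proof}

We use the median method in the following form.

\begin{lemma}\label{median}
Suppose that $T=[b,R]$ is bounded. Let $E,F\subset\Omega$ be bounded sets at positive distance, and let $e$ be a unit vector field on $E$. Assume that $k(x,y)=K(x,y)\cdot e(x)\ge0$ on $E\times F$, and that
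\[
\int_{E'}k(x,y)\,d\mu(x)\ge c_0\qquad\text{whenever }y\in F,\ E'\subset E,\ \mu(E')\ge\mu(E)/2.
\]
Then there are $E_\pm\subset E$ and $F_\pm\subset F$ with
\[
c_0\,\omega(F)\le\sum_\pm|\av{T1_{F_\pm},e1_{E_\pm}}|.
\]
If $e$ is constant, only the component $e\cdot T$ needs to be bounded.
\end{lemma}
\begin{proof}
Let $\xi$ be a median of $b$ on $E$. Put $E_\pm=E\cap\{\pm(b-\xi)\ge0\}$ and $F_\pm=F\cap\{\pm(b-\xi)<0\}$. On $E_\pm\times F_\pm$ we have $\pm(b(x)-b(y))\ge|b(y)-\xi|$. Hence
\[
\pm\av{T1_{F_\pm},e1_{E_\pm}}=\int_{F_\pm}\int_{E_\pm}|b(x)-b(y)|\,k(x,y)\,d\mu(x)d\mu(y)\ge c_0\int_{F_\pm}|b-\xi|\,d\mu.
\]
The identity holds first with both sets intersected with $\{|b|\le i\}$, and then in general by monotone convergence.
\end{proof}

\begin{proposition}\label{low}
For $1<p<\infty$ and $N\ge1$, we have $\|a\|_{(p,N)}\lesssim_p\|[b,R]\|_{(p,N)}$.
\end{proposition}
\begin{proof}
We may assume that $T=[b,R]$ is bounded. Let $Q\in\G$. By Lemma \ref{glue}, $\omega(3Q)\lesssim\sum_P\omega(3P)$, where $P$ runs over $O(1)$ cubes as in Lemma \ref{nondeg}. Apply Lemmas \ref{nondeg} and \ref{median} with $F=3P\cap\Omega$, and divide each test function by $\mu((m+2)Q)^{1/2}$. By \eqref{doub}, we obtain
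\[
a(Q)\lesssim\sum_{i=1}^{C}|\av{Tf_{Q,i},g_{Q,i}}|,\qquad Q\in\G,
\]
with $f_{Q,i}$ and $g_{Q,i}$ as in Lemma \ref{nwo}. That lemma and Lemma \ref{reduce} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{up} and \ref{low} give \eqref{kyfan}. The case $N=1$ is \eqref{lorentz} for $p=q=\infty$. For $1<p<\infty$, choose $p_0\in(1,p)$. By \eqref{kyfan}, each of the sequences $s_N([b,R])$ and $a_N^*$ is dominated by the $\ell^{p_0}$-average of the first $N$ terms of the other. Hardy's inequality for decreasing sequences now gives \eqref{lorentz}. The same domination shows that one sequence lies in $c_0$ exactly when the other does.
\end{proof}

\section{The Bessel setting: proof of Theorems \ref{bessel} and \ref{sharp}}\label{secB}

Let $d=n+1$ and $\mu=m_\lambda$, so that $\rho=\infty$. The Schwartz functions that are even in $x_d$ form a core for $\Delta_\lambda$. Integration by parts shows that $L=\Delta_\lambda$ on this core. The two self-adjoint operators therefore coincide, and $R=(R_{\lambda,1},\dots,R_{\lambda,d})$.

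\subsection{A single Riesz transform}
We prove the first equivalence in \eqref{besselKF}. The upper bound for $[b,R_{\lambda,j}]$ follows from Proposition \ref{up}. For the lower bound, recall from \cite[Section 2]{FLLX} that
\[
h_t(x,y)=c_{n,\lambda}\,t^{-\lambda-d/2}\int_0^\pi\exp\Big(-\frac{|x-y|^2+2x_dy_d(1-\cos\phi)}{4t}\Big)(\sin\phi)^{2\lambda-1}d\phi.
\]
Differentiation gives an inequality in which $\lambda$ does not appear:
\begin{equation}\label{sign}
-\partial_{x_j}h_t(x,y)\ge\frac{x_j-y_j}{2t}\,h_t(x,y),\qquad1\le j\le d.
\end{equation}

Let $Q\in\G$ have side $\ell$, and let $e_j$ be the $j$-th coordinate vector. Put $E=(4Q+6\ell e_j)\cap\Omega$ and $F=3Q\cap\Omega$. Then $E\subset17Q$. Also $\mu(E)\ge\mu(4Q)$, because $w$ is non-decreasing in each variable. On $E\times F$ we have $x_j-y_j\ge2\ell$, so \eqref{sign} gives
\[
-K(x,y)\cdot e_j\gtrsim\ell^{-2}\int_{\ell^2}^{2\ell^2}h_t(x,y)\,dt.
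\]
By Lemma \ref{heatlow}, Lemma \ref{median} applies with $e=-e_j$ and $c_0\approx1$. Exactly as in Proposition \ref{low}, we conclude that $\|a\|_{(p,N)}\lesssim_p\|[b,R_{\lambda,j}]\|_{(p,N)}$.

\subsection{Characterization of the oscillation space}
We prove the second equivalence in \eqref{besselKF}. Say that a dyadic cube $Q$ has \emph{index} $i$ if its lower face is at height $i\ell(Q)$. Thus $\W_\lambda$ consists of the cubes of index at least $3+\lambda$. For such a cube,
\[
\frac{\sup_{5Q}w}{\inf_{5Q}w}\le\Big(1+\frac5{1+\lambda}\Big)^{2\lambda}\le e^{10}.
\]
Hence $a\approx o$ on $\W_\lambda$, which gives one inequality. By Lemma \ref{reduce}, it remains to bound $a1_{\G}$ by an admissible function of $o^\lambda$.

Let $Q\in\G$ have side $\ell$ and index $i$. We may assume that $i\ge-1$, since otherwise $a(Q)=0$. Translating $4Q$ by $\frac\ell2e_d$ shows that
\[
\Big(1+\frac1{2i+5}\Big)^{2\lambda}\le\frac{\mu(5Q)}{\mu(4Q)}\le2C_*,\qquad\text{and so}\qquad\lambda\lesssim i+3.
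\]

{\bf Case 1: $i\ge2$.} Here we use only that $\lambda\lesssim i$. Let $\varepsilon_1=\varepsilon_1(d)$ be a small power of two. The dyadic cubes $P$ of side $\varepsilon_1\ell$ that meet $3Q$ lie above the height $i\ell/4\ge(3+\lambda)\varepsilon_1\ell$, so they belong to $\W_\lambda$. Lemma \ref{glue} gives $a(Q)\lesssim\max_Po(P)$, which is an admissible bound.

{\bf Case 2: $-1\le i\le1$.} Now $\lambda\lesssim1$, so $m_\lambda$ is doubling on the half-space with a constant depending only on $d$. Let $\mathcal E$ be the set of dyadic cubes of index $2$ and side at most $\ell$ whose projections to $\R^n$ lie in that of $3Q$. Case 1 applies to these cubes, and their triples cover $3Q\cap\Omega$.

Each $P\in\mathcal E$ with $\ell(P)<\ell$ has a \emph{parent} $P'\in\mathcal E$, the cube of twice the side lying above it. Since $P\subset3P'$, the means of $b$ on $P$ and $P'$ differ by at most $Ca(P')$. The cubes of $\mathcal E$ of side $\ell$ all lie in $3P_0$, where $P_0$ is the central one. The descendants of a cube $P\in\mathcal E$ have total measure $\lesssim\mu(P)$. Telescoping the means up to $P_0$ therefore gives
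\[
\omega(3Q)\lesssim\sum_{P\in\mathcal E}\mu(P)a(P),\qquad\text{whence}\qquad a(Q)\lesssim\sum_{P\in\mathcal E}\frac{|P|}{|Q|}\,a(P).
\]
The cubes of $\mathcal E$ have total volume $\lesssim|Q|$, and each $P$ occurs for $O(1)$ cubes $Q$ of each generation. So this bound is admissible. Composing it with Case 1 proves \eqref{besselKF}. The Schatten--Lorentz statement follows as in Theorem \ref{main}.

\subsection{Individual singular values}
Let $Q\in\W_0$ have index $i$, and let $m\ge1$ be a power of two. Divide $3Q$ into dyadic cubes of side $\ell(Q)/m$. Any two neighbours among them lie in a common triple $3P\subset3Q$. The $\ell^1$ Poincar\'e inequality on the grid $\{1,\dots,3m\}^d$, applied to the Lebesgue means of $b$, gives
\begin{equation}\label{poin}
o(Q)\lesssim m^{1-d}\sum_{\ell(P)=\ell(Q)/m,\ 3P\subset3Q}o(P).
\end{equation}
The cubes $P$ in this sum have index at least $m(i-1)+1$. In particular they lie in $\W_\lambda$ if $Q$ does. Each $P$ occurs for at most $3^d$ cubes $Q$. By H\"older's inequality,
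\begin{equation}\label{growth}
\|o^\lambda\|_{(p,N)}\lesssim m^{1-d/p}\|o^\lambda\|_{(p,(3m)^dN)}.
\end{equation}

Let $d\ge2$ and $p=3/2$. If $o^\lambda$ is unbounded, then $s_k([b,R_{\lambda,j}])=(o^\lambda)_k^*=\infty$ for all $k$. Otherwise let $x$ be either of these two decreasing sequences. By \eqref{growth} with $m$ large, and by \eqref{besselKF}, there is an integer $J=J(d)$ such that $\|x\|_{(p,JN)}^p\ge2\|x\|_{(p,N)}^p$ for all $N$. Hence
\[
Nx_N^p\le\|x\|^p_{(p,N)}\le\sum_{N<k\le JN}x_k^p\le JNx_N^p.
\]
Now \eqref{besselKF} gives $s_N([b,R_{\lambda,j}])\approx(o^\lambda)_N^*$. This completes the proof of Theorem \ref{bessel}.

\subsection{Dependence on the Bessel parameter}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{bessel}, we may replace the norm of the commutator by $\|b\|_{\OSC_{p,q}^\lambda}$. This is at most $\|b\|_{\OSC^0_{p,q}}$, because $\W_\lambda\subset\W_0$. In this proof the constants may depend on $p$ and $q$.

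(1) For $Q\in\W_0$ of index $i$, let $m(Q)\ge1$ be the least power of two with $m(Q)(i-1)\ge2+\lambda$. Then $m(Q)\le2+\lambda$. On the cubes with $m(Q)=m$, inequality \eqref{poin} bounds $o$ by a linear function of $o^\lambda$. This linear map has norm $\lesssim m^{1-d}$ on $\ell^1$ and $\lesssim m$ on $\ell^\infty$. So it has norm $\lesssim m^{1-d/p}$ on $\ell^{p,q}$. For $p>d$, summing the geometric series in $m$ gives
\[
\|b\|_{\OSC^0_{p,q}}\lesssim(1+\lambda)^{1-d/p}\|b\|_{\OSC^\lambda_{p,q}}.
\]

To see that both bounds are attained, fix a non-zero $\varphi\in C_c^\infty((0,1)^d)$. Let $b$ be $\varphi$ rescaled to a cube $Q_0\in\W_0$. Then $o(Q_0)\approx1$ and $(o^0)_k^*\lesssim k^{-1/d}$, so $\|b\|_{\OSC^0_{p,q}}\approx1$. If $Q_0\in\W_\lambda$, the upper bound is attained.

Take instead $Q_0=[0,1)^n\times[3,4)$. A cube $Q\in\W_\lambda$ with $o(Q)\ne0$ then has side $\ell\le4/(2+\lambda)$. There are $O(\ell^{-d})$ such cubes of side $\ell$, and each has $o(Q)\lesssim\ell$. So $(o^\lambda)_k^*\lesssim\min\{(1+\lambda)^{-1},k^{-1/d}\}$, which gives $\|b\|_{\OSC^\lambda_{p,q}}\lesssim(1+\lambda)^{d/p-1}$.

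(2) The argument in (1) also shows that $\|b\|_{\OSC^0_{d,\infty}}\approx_\lambda\|b\|_{\OSC^\lambda_{d,\infty}}$. For $\lambda=1$ the assertion is \cite[Corollary 1.8(3)]{H2}. Hence $\|b\|_{\OSC^0_{d,\infty}}\approx\|\nabla b\|_d$. This gives the uniform upper bound. It also shows that $\nabla b\in L^d$ whenever $\|b\|_{\OSC^\lambda_{d,\infty}}<\infty$.

In that case $b$ is differentiable in the $L^1$ sense at almost every $x$. At such a point, all sufficiently small dyadic cubes $Q\ni x$ lie in $\W_\lambda$ and satisfy $o(Q)\ge c\,\ell(Q)|\nabla b(x)|$. For $\sigma>0$,
\[
\|b\|^d_{\OSC^\lambda_{d,\infty}}\ge\sigma^d\,\#\{Q\in\W_\lambda:o(Q)>\sigma\}=\int_{\R^d_+}\ \sum_{\substack{Q\in\W_\lambda,\ Q\ni x\\ o(Q)>\sigma}}\Big(\frac\sigma{\ell(Q)}\Big)^d\,dx.
\]
As $\sigma\to0$, the lower limit of the integrand is $\gtrsim|\nabla b(x)|^d$. Fatou's lemma gives the uniform lower bound.
\end{proof}

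\section{Appendix}\label{app}

The following examples mark the limits of Theorems \ref{main} and \ref{bessel}.

\smallskip
{\bf Ordinary mean oscillations do not give uniform constants.} Let $n\ge1$, and let $b$ be the bump on $[0,1)^n\times[3,4)$ used above. Choose a dyadic cube $Q$ on whose upper face $b$ is not constant. As $\lambda\to\infty$, the normalized restriction of $m_\lambda$ to $Q$ concentrates on that face. So the $m_\lambda$-mean oscillation of $b$ over $Q$ has a positive limit. On the other hand, $\|[b,R_{\lambda,j}]\|_{S^{p,q}}\to0$ for $p>n+1$.

\smallskip
{\bf The exponent $p=1$ is not allowed in \eqref{kyfan}.} Take Lebesgue measure on $\R$ and a non-zero $b\in C_c^\infty(\R)$. Then $[b,R]$ is of trace class \cite{P}, while $a_k^*\gtrsim_b1/k$.

\smallskip
{\bf Doubling cannot replace log-concavity.} The measure $x^2dx$ on $\R$ is doubling, and the origin has zero capacity for it. Hence $b=\operatorname{sgn}x$ commutes with $\nabla$, with $L$ and with $R$. But $a(Q)\approx1$ for every dyadic interval with an endpoint at $0$.

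\smallskip
{\bf One component is not enough in general.} Take Lebesgue measure on the strip $\R\times(0,\varepsilon)$ and $b(x)=\sin x_1$. Then $\sup_Qa(Q)\approx1$ for $\varepsilon\le1$. Expand in cosines in $x_2$. The component $R_2$ annihilates the constant mode. It sends the $k$-th cosine mode to the $k$-th sine mode, acting in $x_1$ by the multiplier $-\zeta(\xi^2+\zeta^2)^{-1/2}$, where $\zeta=k\pi/\varepsilon$. The convolution kernel of this multiplier has first absolute moment $C/\zeta$. Therefore $\|[b,R_2]\|\lesssim\varepsilon$.

\end{document}
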